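\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Q}{\mathfrak{Q}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\FK}{\operatorname{FK}_{\mathrm{red}}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}

\title[A direct proof of strong classification]{A direct proof of the strong classification of purely infinite Cuntz-Krieger algebras}
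\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cuntz-Krieger algebras, graph $C^*$-algebras, $K$-theory, Elliott intertwining}
\subjclass[2020]{46L35, 46L80}

\begin{document}

\begin{abstract}
Carlsen, Restorff and Ruiz proved that every isomorphism of reduced filtered $K$-theory between purely infinite Cuntz-Krieger algebras is induced by a stable isomorphism, and by an isomorphism if it preserves the class of the unit. We give a short proof of both statements by Elliott intertwining. It uses no flow equivalence, Cuntz splice, $KK$-theory or Rokhlin property, and no earlier classification theorem.
\end{abstract}

\maketitle

\section{Introduction}

Non-simple Cuntz-Krieger algebras have been classified along two routes. The first passes through symbolic dynamics. R\o rdam settled the simple case by combining Franks' classification up to flow equivalence with an idea of Cuntz (\cite{Ror95}). Restorff used the work of Boyle and Huang (\cite{Boy,BH}) to show that reduced filtered $K$-theory determines purely infinite Cuntz-Krieger algebras up to stable isomorphism (\cite{Res}). Carlsen, Restorff and Ruiz showed that every isomorphism of this invariant lifts, and deduced the unital classification (\cite{CRR}). Their proof needs the Boyle-Huang lifting theorems, Boyle's factorization theorem and invariance under the Cuntz splice, and it computes the effect of each graph move on $K$-theory. Eilers, Restorff, Ruiz and S\o rensen extended this method to all unital graph $C^*$-algebras (\cite{ERRS}).

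The second route passes through ideal-related $KK$-theory. Bentmann and Meyer strongly classified purely infinite graph $C^*$-algebras by a different invariant, which includes an obstruction class (\cite{BM1,BM2}). They construct an ideal-related $KK$-equivalence and then apply Kirchberg's classification of $\Ocal_\infty$-stable algebras (\cite{Kir,Gab}).

In this paper we prove the theorems of \cite{CRR} without the machinery of either route. We construct a $*$-homomorphism inducing the given isomorphism of invariants, and show that it is approximately unitarily equivalent to an isomorphism. The main inputs are Cuntz's comparison of properly infinite projections, Elliott's intertwining argument, and the standard description of the ideals and $K$-groups of a graph algebra. Unlike the first route, this does not produce a sequence of moves between the graphs.

Several ideas are borrowed. Comparing two $*$-homomorphisms through a single unitary, and solving a coboundary equation for the shift, is R\o rdam's method (\cite{Ror93,Ror95}). Our construction of $*$-homomorphisms is close in spirit to \cite{Ror95,BM2}. R\o rdam solves the coboundary equation using a Rokhlin property and a bound on exponential length. We replace both by three familiar devices: averaging along a tower, as in \cite{Kis}; adding up closely spaced points of a homotopy, as in \cite{LP,Phi}; and comparing full properly infinite projections in a relative commutant, as in \cite{Gab}. The resulting Theorem~\ref{thm:inner} is a very special instance of the kind of uniqueness theorem proved in \cite{Gab}. What we add is that it has a one-page proof, and that it suffices for the classification.

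Section~\ref{sec:prelim} recalls the invariant. Section~\ref{sec:main} states the results and lists the facts we quote. Sections~\ref{sec:shift} and~\ref{sec:inner} contain the analysis, Section~\ref{sec:lift} contains the algebra, and Section~\ref{sec:iso} completes the proofs.

\section{Preliminaries}\label{sec:prelim}

A square $\{0,1\}$-matrix $A$ is \emph{nondegenerate} if it has no zero row or column. Such a matrix satisfies Cuntz's Condition~(II) exactly when the Cuntz-Krieger algebra $\Ocal_A$ has finitely many ideals, or equivalently is purely infinite (see \cite{Cun2,Res}).

Let $\A$ be a $C^*$-algebra with finitely many ideals, and let $\pp\in\Prim\A$. Write $I_\pp$ for the ideal corresponding to the smallest open set containing $\pp$. Removing $\pp$ from that set leaves an open set, whose ideal we call $I_\pp^\circ$. Put $S_\pp=I_\pp/I_\pp^\circ$. Then $I_\pp\subsetneq I_\qq$ if and only if $I_\pp\subseteq I_\qq^\circ$. Every ideal has a composition series whose factors are canonically isomorphic to algebras $S_\pp$.

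\begin{definition}[{\cite{Res,CRR}}]
The \emph{reduced filtered $K$-theory} $\FK(\A)$ consists of the space $\Prim\A$, the groups and maps
\begin{equation}\label{eq:inv}
K_1(S_\pp)\xrightarrow{\ \partial\ }K_0(I_\pp^\circ)\longrightarrow K_0(I_\pp)\longrightarrow K_0(S_\pp)\qquad(\pp\in\Prim\A),
\end{equation}
and the maps $K_0(I_\pp)\to K_0(I_\qq^\circ)$ for those pairs with $I_\pp\subsetneq I_\qq^\circ$ for which no $\pp'$ satisfies $I_\pp\subsetneq I_{\pp'}\subseteq I_\qq^\circ$. The $K_0$-groups of ideals are indexed by the ideals themselves, so an ideal with two names contributes one group.

An \emph{isomorphism} $(\kappa,\rho)\colon\FK(\A)\to\FK(\B)$ is a homeomorphism $\rho\colon\Prim\A\to\Prim\B$ together with a family $\kappa$ of isomorphisms between corresponding groups that commutes with all these maps.
\end{definition}

We also write $\rho$ for the induced isomorphism of ideal lattices, and $\kappa^1_\pp$ for the component of $\kappa$ on $K_1(S_\pp)$. A $*$-isomorphism $\Psi$ between the algebras, or between their stabilizations, induces an isomorphism denoted $\FK(\Psi)$, respectively $\FK^s(\Psi)$.

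For the algebras considered here, there is a unique isomorphism $\kappa_\A\colon K_0(\A)\to K_0(\B)$ compatible with $\kappa$ and the maps $K_0(I_\pp)\to K_0(\A)$ (\cite[Lemma~8.3]{ABK}; we reprove this in Lemma~\ref{lem:extend}). One says that $(\kappa,\rho)$ \emph{preserves the class of the unit} if $\kappa_\A[1]=[1]$.

\section{Main results}\label{sec:main}

The following are Theorems~3.1 and~3.2 of \cite{CRR}. We prove them at the end of Section~\ref{sec:iso}. In both, $A$ and $A'$ are nondegenerate $\{0,1\}$-matrices satisfying Condition~(II).

\begin{theorem}\label{thm:stable}
Each isomorphism $(\kappa,\rho)\colon\FK(\Ocal_A)\to\FK(\Ocal_{A'})$ equals $\FK^s(\Psi)$ for some $*$-isomorphism $\Psi\colon\Ocal_A\otimes\K\to\Ocal_{A'}\otimes\K$.
\end{theorem}

\begin{theorem}\label{thm:unital}
If $(\kappa,\rho)$ also preserves the class of the unit, then it equals $\FK(\Phi)$ for some $*$-isomorphism $\Phi\colon\Ocal_A\to\Ocal_{A'}$.
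\end{theorem}

In particular, $\FK$ is a complete invariant for stable isomorphism, and together with the class of the unit it is a complete invariant for isomorphism.

\subsection{Definitions and notation}

For a finite graph $E$ without sinks, $C^*(E)$ is the universal $C^*$-algebra generated by mutually orthogonal projections $p_v$ ($v\in E^0$) and partial isometries $s_e$ ($e\in E^1$) with
\[
s_e^*s_e=p_{r(e)},\qquad p_v=\sum_{s(e)=v}s_es_e^*.
\]
Call $E$ \emph{admissible} if, in addition, it satisfies Condition~(K): each vertex on a cycle has at least two return paths. Sources are allowed. For $A$ as above, the graph with adjacency matrix $A$ is admissible and its algebra is $\Ocal_A$. \emph{From now on, $E$ and $F$ are admissible, $\A=C^*(E)$ and $\B=C^*(F)$.}

Let $I_v$ be the ideal generated by $p_v$, and let $R$ be the set of vertices lying on cycles. Let $M$ be the finite set of paths, including those of length zero, whose last vertex is in $R$ and whose other vertices are not. Repeated use of the relations gives
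\begin{equation}\label{eq:M}
p_v=\sum_{\mu\in M,\ s(\mu)=v}s_\mu s_\mu^*.
\end{equation}

Let $\varphi\colon C^*(G)\to\mathfrak C$ be a $*$-homomorphism, where $G$ is finite without sinks. Let $u=\sum_v u_v$, with $u_v$ a unitary in $\varphi(p_v)\mathfrak C\varphi(p_v)$. The \emph{twist} of $\varphi$ by $u$ is the $*$-homomorphism given by
\[
\varphi_u(p_v)=\varphi(p_v),\qquad \varphi_u(s_e)=u\varphi(s_e).
\]
The twist of the identity by $u$ is denoted $\lambda_u$. Every endomorphism $\eta$ fixing all the $p_v$ equals $\lambda_u$ for $u=\sum_e\eta(s_e)s_e^*$.

We write $\approx$ for approximate unitary equivalence of unital $*$-homomorphisms. If $\varphi\approx\psi$, then $\varphi(I)$ and $\psi(I)$ generate the same ideal for each ideal $I$, and the two maps agree on the $K$-theory of ideals and subquotients. A rectangular matrix $X$ is an \emph{isometry} if $X^*X=1$.

\subsection{Standard results}

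Besides basic $K$-theory, including its invariance under passing to full corners (\cite{Bro}), and the Cuntz-Krieger uniqueness theorem (\cite[Theorem~3.1]{BPRS}), we use the following.

\begin{enumerate}[(F1),leftmargin=*]
\item\label{F:cuntz} (\cite{Cun1}, \cite[Proposition~4.1.4]{Ror02}.) Let $J$ be a $C^*$-algebra containing a full properly infinite projection $p$. Every element of $K_0(J)$ is the class of a full properly infinite projection in $J$. Two full properly infinite projections in matrix algebras over $J$ are Murray-von Neumann equivalent if they have the same class.

Moreover, every element of $K_1(J)\cong K_1(pJp)$ is the class of a unitary in $pJp$: replace a unitary matrix $U$ by $YUY^*+p-YY^*$, where $Y$ is an isometric row over $pJp$.

\item\label{F:elliott} (\cite[Corollary~2.3.4]{Ror02}.) If $\varphi$ and $\psi$ are unital $*$-homomorphisms between separable $C^*$-algebras with $\varphi\psi\approx\id$ and $\psi\varphi\approx\id$, then $\varphi\approx\Phi$ for some $*$-isomorphism $\Phi$.

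\item\label{F:ideals} (\cite{Cun2}, \cite[Section~4]{BPRS}, \cite{CET}.) Every ideal $I$ of $\A$ is generated by the vertex projections it contains. Their classes generate $K_0(I)$, with defining relations $[p_v]=\sum_{s(e)=v}[p_{r(e)}]$.

The ideals $I_v$ with $v\in R$ are exactly the ideals $I_\pp$. The vertices $v\in R$ with $I_v=I_\pp$, together with the edges between them, form a strongly connected component $E_\pp$ of $E$. The images of the corresponding generators identify $C^*(E_\pp)$ with a full corner of $S_\pp$.

\item\label{F:K1} (\cite{Ror95}, \cite[Proposition~3.8]{CET}.) Let $G$ be a finite graph without sinks, with adjacency matrix $A_G$. Put $N_G=\ker(1-A_G^{\mathsf T})\subseteq\Z^{G^0}$, and let $T_v$ be the row $(s_e)_{s(e)=v}$. For $x\in N_G$ form
\[
T_x=\bigoplus_{x_v>0}T_v^{\oplus x_v}\ \oplus\ \bigoplus_{x_v<0}(T_v^*)^{\oplus|x_v|}.
\]
The diagonal matrices $T_xT_x^*$ and $T_x^*T_x$ contain each $p_v$ equally often. So, after permuting its columns, $T_x$ is a unitary in a corner of a matrix algebra over $C^*(G)$. Its class $\chi(x)$ defines an isomorphism $\chi\colon N_G\to K_1(C^*(G))$.
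\end{enumerate}

\subsection{Strategy of proof}

\begin{enumerate}[leftmargin=4em]
\item[Step 1] If $u$ has trivial $K_1$-class, then $\lambda_u\approx\id$ (Theorem~\ref{thm:inner}).
\item[Step 2] The $K_0$-part of $\kappa$ lifts to a $*$-homomorphism, and a twist corrects the $K_1$-part (Proposition~\ref{prop:lift}).
\item[Step 3] A second twist and Step~1 give an approximate inverse, so \ref{F:elliott} applies (Proposition~\ref{prop:iso}).
\item[Step 4] The stable case is reduced to the unital case by attaching sources to one of the graphs.
\end{enumerate}

\section{Isometries and the shift}\label{sec:shift}

Put $\D=\bigoplus_v p_v\A p_v$. The \emph{shift} $\theta(a)=\sum_e s_eas_e^*$ is a unital endomorphism of $\D$. For $a\in\D$ and a unitary $u\in\D$ we have $\lambda_u(a)\in\D$ and
\begin{equation}\label{eq:shift}
s_ea=\theta(a)s_e,\qquad \lambda_u(\theta(a))=u\,\theta(\lambda_u(a))\,u^*.
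\end{equation}
Let $E^\infty$ be the space of infinite paths, and let $\sigma\colon E^\infty\to E^\infty$ delete the first edge. As usual, we view $C(E^\infty)$ inside $\D$ by identifying $s_\mu s_\mu^*$ with the indicator function of the cylinder set of $\mu$. Then $\theta(f)=f\circ\sigma$ for $f\in C(E^\infty)$.

\begin{lemma}\label{lem:tower}
For each $L$ there is an isometry $c\in\D$ with $cc^*\in C(E^\infty)$ such that $c,\theta(c),\dots,\theta^L(c)$ have mutually orthogonal ranges.
\end{lemma}

\begin{proof}
Let $\mu\in M$. By Condition~(K), uncountably many infinite paths begin with $\mu$ and revisit $r(\mu)$ infinitely often. Only countably many infinite paths are periodic, and only countably many share a tail with a given one. We can therefore choose one such path $\xi_\mu$ for each $\mu$, so that $\sigma^j(\xi_\mu)\ne\xi_\nu$ for all $\mu,\nu\in M$ and $j\ge1$.

Choose an initial segment $\mu\alpha_\mu$ of $\xi_\mu$ ending at $r(\mu)$, and let $\Omega$ be the union of the cylinder sets of these segments. If the segments are long enough, continuity of $\sigma$ gives $\Omega\cap\sigma^{-j}(\Omega)=\emptyset$ for $1\le j\le L$. By \eqref{eq:M},
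\[
c=\sum_{\mu\in M}s_\mu s_{\alpha_\mu}s_\mu^*
\]
is an isometry in $\D$. The range projection of $\theta^j(c)$ is the indicator function of $\sigma^{-j}(\Omega)$, and these sets are pairwise disjoint for $0\le j\le L$.
\end{proof}

\begin{corollary}\label{cor:pi}
Every $p_v$ is properly infinite, and every element of $K_0(\A)$ has the form $\sum_v m_v[p_v]$ with all $m_v\ge1$.
\end{corollary}

\begin{proof}
Take $L=1$. Then $p_vc$ and $p_v\theta(c)$ are isometries of $p_v\A p_v$ with orthogonal ranges. The projection $1-cc^*-\theta(cc^*)\in C(E^\infty)$ has class $-[1]$, and it is a sum of projections $s_\mu s_\mu^*\sim p_{r(\mu)}$. Adding $[1]=\sum_v[p_v]$ gives a relation $0=\sum_vn_v[p_v]$ with all $n_v\ge1$. Now add a large multiple of this relation to any integer combination of the $[p_v]$.
\end{proof}

\section{Trivial $K_1$-class implies approximate innerness}\label{sec:inner}

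Apply $\theta$ to matrices entrywise. Given unitaries $U\in M_m(\D)$ and $V\in M_k(\D)$, call a contraction $X\in M_{k\times m}(\D)$ an \emph{$\varepsilon$-intertwiner from $U$ to $V$} if
\[
\|V\theta(X)-XU\|\le\varepsilon.
\]
Its adjoint is then an $\varepsilon$-intertwiner from $V$ to $U$. Errors add under composition, and a direct sum of $\varepsilon$-intertwiners is an $\varepsilon$-intertwiner. If $m=k$, the identity matrix is a $\|U-V\|$-intertwiner from $U$ to $V$.

\begin{lemma}\label{lem:average}
For all unitaries $U\in M_m(\D)$ and $V\in\D$ and all $\varepsilon>0$, there is an isometric $\varepsilon$-intertwiner from $U$ to $V$.
\end{lemma}

\begin{proof}
Choose $N$ with $2/\sqrt N\le\varepsilon$, and take $c$ from Lemma~\ref{lem:tower} with $L\ge N,m$. The row $Y=(c,\theta(c),\dots,\theta^{m-1}(c))$ is an isometry. The linear map $\tau(X)=V\theta(X)U^*$ on $M_{1\times m}(\D)$ takes isometries to isometries. By \eqref{eq:shift}, it satisfies $\tau(\lambda_V(a)X)=\lambda_V(\theta(a))\tau(X)$ for $a\in\D$. Hence
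\[
X_j=\tau^j(\lambda_V(c)Y)=\lambda_V(\theta^j(c))\,\tau^j(Y),\qquad 0\le j\le N,
\]
are isometries with mutually orthogonal ranges. So $X=N^{-1/2}\sum_{j<N}X_j$ is an isometry, and
\[
\|V\theta(X)-XU\|=\|\tau(X)-X\|=N^{-1/2}\|X_N-X_0\|\le\varepsilon.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:inner}
If $u\in\D$ is a unitary with $[u]=0$ in $K_1(\D)$, then $\lambda_u\approx\id_\A$.
\end{theorem}

\begin{proof}
The shift acts termwise on $\D_\infty=\ell^\infty(\D)/c_0(\D)$. Let $\Q$ be the unital $C^*$-algebra of its fixed points. Thus a sequence of $\varepsilon_n$-intertwiners from $1_m$ to $1_k$, with $\varepsilon_n\to0$, defines an element of $M_{k\times m}(\Q)$.

By Lemma~\ref{lem:average}, choose isometric $1/n$-intertwiners $x_n$ from $u$ to $1$, and $y_n$ from $1_2$ to $u$. Then $x=(x_n)$ is an isometry in $\D_\infty$ with $\theta(x)=xu$, and $g=xx^*$ is a projection in $\Q$. We will show that $g\sim1$ in $\Q$, which lets us turn $x$ into a unitary.

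The sequence $(x_ny_n)$ defines an isometry in $M_{1\times2}(\Q)$ whose range projection is below $g$. So $1\oplus1\precsim g\le1$ in $\Q$, and both $g$ and $1$ are full and properly infinite in $\Q$.

To compare their classes, choose $k$ and a path $(U_t)_{t\in[0,1]}$ of unitaries in $M_k(\D)$ with $U_0=1_k$ and $U_1=u\oplus1_{k-1}$. For $n\ge2$ put
\[
W_n=U_{1/n}\oplus U_{2/n}\oplus\dots\oplus U_{(n-1)/n}.
\]
By uniform continuity of the path,
\[
\delta_n:=\|(U_0\oplus W_n)-(W_n\oplus U_1)\|\longrightarrow0.
\]
Let $Z_n$ be an isometric $1/n$-intertwiner from $W_n$ to $1$. Then $h=(Z_nZ_n^*)$ is a projection in $\Q$. The $(k+1)\times nk$ matrices $1_k\oplus Z_n$ and $Z_n\oplus x_n\oplus1_{k-1}$ are isometric $1/n$-intertwiners to $1_{k+1}$, from $U_0\oplus W_n$ and from $W_n\oplus U_1$ respectively. Therefore
\[
P_n=(Z_n\oplus x_n\oplus1_{k-1})(1_k\oplus Z_n)^*
\]
is a $(2/n+\delta_n)$-intertwiner from $1_{k+1}$ to itself. So $P=(P_n)$ lies in $M_{k+1}(\Q)$, and
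\[
P^*P=1_k\oplus h,\qquad PP^*=h\oplus g\oplus1_{k-1}.
\]
Hence $[g]=[1]$ in $K_0(\Q)$.

By \ref{F:cuntz} there is $z\in\Q$ with $z^*z=g$ and $zz^*=1$. Then $w=zx$ is a unitary in $\D_\infty$ with $\theta(w)=wu$. Lift it to a sequence of unitaries $w_n\in\D$. These commute with every $p_v$, and by \eqref{eq:shift},
\[
w_n^*s_ew_n=w_n^*\theta(w_n)s_e\longrightarrow us_e.\qedhere
\]
\end{proof}

\section{From the invariant to a $*$-homomorphism}\label{sec:lift}

Let $\rho$ be an isomorphism from the ideal lattice of $\A$ to that of $\B$. A family of homomorphisms $\kappa_I\colon K_0(I)\to K_0(\rho I)$, indexed by all ideals $I$, is \emph{compatible} if it commutes with the maps induced by inclusions. A unital $*$-homomorphism $\varphi\colon\A\to\B$ \emph{covers} $\rho$ if $\varphi(I)$ generates $\rho I$ for every $I$. It is a \emph{$K$-equivalence} if it covers some such $\rho$ and every restriction $I\to\rho I$ is an isomorphism on $K_0$ and $K_1$.

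\begin{lemma}\label{lem:extend}
Let $(\kappa,\rho)\colon\FK(\A)\to\FK(\B)$ be an isomorphism. The given maps on the groups $K_0(I_\pp)$ and $K_0(I_\pp^\circ)$ extend uniquely to a compatible family $(\kappa_I)$, and each $\kappa_I$ is an isomorphism.
\end{lemma}

\begin{proof}
Every inclusion $I_\pp\subseteq I_\qq^\circ$ or $I_\pp\subseteq I_\qq$ is a composite of inclusions that occur in $\FK(\A)$, as one sees by refining it to a maximal chain. So the given maps commute with all of these inclusions.

In the presentation of $K_0(I)$ in \ref{F:ideals}, eliminate the generators at vertices outside $R$ by means of their own relations. This leaves one generator $[p_v]$ and one relation for each $v\in R$ with $p_v\in I$. The relation for $v$ involves only vertices reachable from $v$, and already holds in $K_0(I_v)$.

For these $v$, the ideal $I_v$ is one of the $I_\pp$, and we must define $\kappa_I[p_v]$ to be the image of $\kappa_{I_v}[p_v]$ in $K_0(\rho I)$. By the first paragraph, this respects the relations and agrees with the given maps. The family is compatible by construction. The same construction applied to $(\kappa,\rho)^{-1}$ gives the inverses.
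\end{proof}

\begin{lemma}\label{lem:exist}
Let $(\kappa_I)$ be a compatible family over $\rho$ with $\kappa_\A[1]=[1]$. Then some unital $*$-homomorphism $\varphi\colon\A\to\B$ covers $\rho$ and induces every $\kappa_I$.
\end{lemma}

\begin{proof}
In any nonzero ideal of $\B$, the sum of the vertex projections it contains is full and properly infinite, by \ref{F:ideals} and Corollary~\ref{cor:pi}. So by \ref{F:cuntz} there are full properly infinite projections $q_v\in\rho I_v$ with $[q_v]=\kappa_{I_v}[p_v]$. Their direct sum is full and properly infinite over $\B$ and has class $[1]$, so it is equivalent to $1$. We may therefore assume that the $q_v$ are mutually orthogonal with sum $1$.

Since $I_v=\sum_{s(e)=v}I_{r(e)}$, the projections $q_v$ and $\bigoplus_{s(e)=v}q_{r(e)}$ are both full and properly infinite over $\rho I_v$. By compatibility they have the same class there. So they are equivalent, and a row $(t_e)_{s(e)=v}$ implementing the equivalence satisfies
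\[
t_e^*t_e=q_{r(e)},\qquad\sum_{s(e)=v}t_et_e^*=q_v.
\]
Define $\varphi(p_v)=q_v$ and $\varphi(s_e)=t_e$. By \ref{F:ideals}, $\varphi$ covers $\rho$ and induces every $\kappa_I$.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $G$ be a finite graph without sinks, and let $\varphi_u$ be a twist of $\varphi\colon C^*(G)\to\mathfrak C$. For $x\in N_G$,
\[
K_1(\varphi_u)\chi(x)=K_1(\varphi)\chi(x)+\sum_vx_v[u_v]\quad\text{in }K_1(\mathfrak C).
\]
\end{lemma}

\begin{proof}
Twisting multiplies the block $\varphi(T_v)$ of $\varphi(T_x)$ on the left by $u_v$. It multiplies the block $\varphi(T_v^*)$ on the left by $\varphi(T_v)^*u_v^*\varphi(T_v)$, which is a unitary in a corner and has class $-[u_v]$.
\end{proof}

\begin{proposition}\label{prop:lift}
Every isomorphism $(\kappa,\rho)\colon\FK(\A)\to\FK(\B)$ preserving the class of the unit is induced by a $K$-equivalence.
\end{proposition}

\begin{proof}
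Lemmas~\ref{lem:extend} and~\ref{lem:exist} give a map $\varphi$ that covers $\rho$ and induces every $\kappa_I$. It also induces $\kappa$ on each $K_0(S_\pp)$, because $K_0(I_\pp)\to K_0(S_\pp)$ is onto by \ref{F:ideals}. These properties depend only on the projections $\varphi(p_v)$, so they survive twisting.

Fix $\pp$. Let $\varphi_\pp\colon S_\pp\to S_{\rho(\pp)}$ be the induced map and $\pi\colon I_{\rho(\pp)}\to S_{\rho(\pp)}$ the quotient map. Identify $K_1(S_\pp)$ with $N_{E_\pp}$ by \ref{F:ideals} and \ref{F:K1}, and put
\[
d=\kappa^1_\pp-K_1(\varphi_\pp)\colon N_{E_\pp}\to K_1(S_{\rho(\pp)}).
\]
Both $\partial\circ\kappa^1_\pp$ and $\partial\circ K_1(\varphi_\pp)$ equal $\kappa_{I_\pp^\circ}\circ\partial$. Thus $\partial\circ d=0$, and by exactness $d$ takes values in the image of $K_1(\pi)$.

Being the kernel of an integer matrix, $N_{E_\pp}$ is a direct summand of $\Z^{E_\pp^0}$. Extend $d$ by zero on a complement. For $v\in E_\pp^0$, the projection $\varphi(p_v)$ is full and properly infinite in $I_{\rho(\pp)}$. So by \ref{F:cuntz}, the value of $d$ on the $v$th basis vector is $[\pi(u_v)]$ for some unitary $u_v\in\varphi(p_v)\B\varphi(p_v)$.

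The components $E_\pp$ are disjoint, so we can make these choices for all $\pp$ at once. Put $u_v=\varphi(p_v)$ for $v\notin R$. Lemma~\ref{lem:twist}, applied to the restriction of $\varphi_\pp$ to $C^*(E_\pp)$, shows that $\varphi_u$ induces $\kappa^1_\pp$ for every $\pp$. Hence $\varphi_u$ induces $(\kappa,\rho)$.

In particular, $\varphi_u$ is an isomorphism on $K_0$ and $K_1$ of every $S_\pp$. By the five lemma, applied along a composition series, the same holds for every ideal.
\end{proof}

\section{From a $K$-equivalence to an isomorphism}\label{sec:iso}

\begin{proposition}\label{prop:iso}
Every $K$-equivalence $\varphi\colon\A\to\B$ is approximately unitarily equivalent to a $*$-isomorphism.
\end{proposition}

\begin{proof}
We first show that there is a $K$-equivalence $\psi\colon\B\to\A$ with $\varphi\psi\approx\id_\B$. Let $\varphi$ cover $\rho$. By Lemma~\ref{lem:exist}, choose $\psi'\colon\B\to\A$ that covers $\rho^{-1}$ and is inverse to $\varphi$ on $K_0$ of all ideals.

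For $w\in F^0$, the projections $\varphi\psi'(p_w)$ and $p_w$ are full and properly infinite in $I_w$ and have the same class, so they are equivalent. Adding up the partial isometries gives a unitary $y\in\B$ with $y\varphi\psi'(p_w)y^*=p_w$ for all $w$. Replacing $\varphi$ by $\Ad(y)\varphi$, we may assume that $\varphi\psi'$ fixes every $p_w$. Then $\varphi\psi'=\lambda_u$ for some $u=\sum_wu_w$.

Since $\varphi$ maps $K_1(\rho^{-1}I_w)$ onto $K_1(I_w)$, \ref{F:cuntz} provides unitaries $z_w\in\psi'(p_w)\A\psi'(p_w)$ with $[\varphi(z_w)]=-[u_w]$ in $K_1(I_w)\cong K_1(p_w\B p_w)$. Let $\psi$ be the twist of $\psi'$ by $z=\sum_wz_w$. Then
\[
\varphi\psi=\lambda_{\varphi(z)u},\qquad [\varphi(z)u]=0\ \text{ in }K_1\Big(\bigoplus_wp_w\B p_w\Big).
\]
So $\varphi\psi\approx\id_\B$ by Theorem~\ref{thm:inner}. The map $\psi$ covers $\rho^{-1}$, and on the $K$-theory of each ideal it is a right inverse of an isomorphism. Thus $\psi$ is a $K$-equivalence.

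Applying what we have just shown to $\psi$, we get $\varphi'$ with $\psi\varphi'\approx\id_\A$. Then $\varphi\approx\varphi\psi\varphi'\approx\varphi'$, so $\psi\varphi\approx\id_\A$. Now apply \ref{F:elliott}.
\end{proof}

We prove the main theorems for arbitrary admissible graphs, that is, with $\A$ and $\B$ in place of $\Ocal_A$ and $\Ocal_{A'}$.

\begin{proof}[Proof of Theorem~\ref{thm:unital}]
By Proposition~\ref{prop:lift}, a $K$-equivalence $\varphi$ induces $(\kappa,\rho)$. By Proposition~\ref{prop:iso}, $\varphi\approx\Phi$ for a $*$-isomorphism $\Phi$. Hence $\FK(\Phi)=(\kappa,\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Corollary~\ref{cor:pi}, we can write $\kappa_\A[1]=\sum_{w\in F^0}m_w[p_w]$ with all $m_w\ge1$. Let $m=\max_wm_w$, and put
\[
q=\sum_w\sum_{i=1}^{m_w}p_w\otimes e_{ii}\in\B\otimes M_m,\qquad \B'=q(\B\otimes M_m)q.
\]
Form an admissible graph $F'$ by adding to $F$, for each $w$ and each $2\le i\le m_w$, a source that emits a single edge to $w$. The elements $p_w\otimes e_{11}$ and $s_e\otimes e_{11}$, together with $p_w\otimes e_{ii}$ and $p_w\otimes e_{i1}$ for the new vertices and edges, form a Cuntz-Krieger $F'$-family generating $\B'$. So $\B'\cong C^*(F')$ by the Cuntz-Krieger uniqueness theorem.

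The inclusion of the full corner $\B'$ induces an isomorphism $\iota\colon\FK(\B')\to\FK(\B)$. Since $[q]=\kappa_\A[1]$, the isomorphism $\iota^{-1}\circ(\kappa,\rho)$ preserves the class of the unit. By the unital case, it is induced by a $*$-isomorphism $\Phi\colon\A\to\B'$.

Finally, choose partial isometries $W_w$ from $\mathbb C^m\otimes\ell^2$ onto $\ell^2$ with initial space $\mathbb C^{m_w}\otimes\ell^2$, and put $W=\sum_wp_w\otimes W_w$. Then $W^*W=q\otimes1$ and $WW^*=1$, so $\Ad(W)$ is a $*$-isomorphism $\B'\otimes\K\to\B\otimes\K$. It induces $\iota$, because conjugation by a multiplier partial isometry changes neither ideals nor $K$-theory classes. Therefore $\Psi=\Ad(W)\circ(\Phi\otimes\id_\K)$ satisfies $\FK^s(\Psi)=(\kappa,\rho)$.
\end{proof}

\begin{thebibliography}{BPRS}

\bibitem[ABK]{ABK} S.~E. Arklint, R.~Bentmann and T.~Katsura, \emph{Reduction of filtered $K$-theory and a characterization of Cuntz-Krieger algebras}, J. K-Theory \textbf{14} (2014).

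\bibitem[BPRS]{BPRS} T.~Bates, D.~Pask, I.~Raeburn and W.~Szyma\'nski, \emph{The $C^*$-algebras of row-finite graphs}, New York J. Math. \textbf{6} (2000).

\bibitem[BM1]{BM1} R.~Bentmann and R.~Meyer, \emph{A more general method to classify up to equivariant KK-equivalence}, Doc. Math. \textbf{22} (2017).

\bibitem[BM2]{BM2} R.~Bentmann and R.~Meyer, \emph{Correspondences between graph $C^*$-algebras}, arXiv:2404.06596.

\bibitem[Boy]{Boy} M.~Boyle, \emph{Flow equivalence of shifts of finite type via positive factorizations}, Pacific J. Math. \textbf{204} (2002).

\bibitem[BH]{BH} M.~Boyle and D.~Huang, \emph{Poset block equivalence of integral matrices}, Trans. Amer. Math. Soc. \textbf{355} (2003).

\bibitem[Bro]{Bro} L.~G. Brown, \emph{Stable isomorphism of hereditary subalgebras of $C^*$-algebras}, Pacific J. Math. \textbf{71} (1977).

\bibitem[CET]{CET} T.~M. Carlsen, S.~Eilers and M.~Tomforde, \emph{Index maps in the $K$-theory of graph algebras}, J. K-Theory \textbf{9} (2012).

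\bibitem[CRR]{CRR} T.~M. Carlsen, G.~Restorff and E.~Ruiz, \emph{Strong classification of purely infinite Cuntz-Krieger algebras}, Trans. Amer. Math. Soc. Ser. B \textbf{4} (2017); arXiv:1605.06153.

\bibitem[Cu1]{Cun1} J.~Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math. (2) \textbf{113} (1981).

\bibitem[Cu2]{Cun2} J.~Cuntz, \emph{A class of $C^*$-algebras and topological Markov chains II}, Invent. Math. \textbf{63} (1981).

\bibitem[ERRS]{ERRS} S.~Eilers, G.~Restorff, E.~Ruiz and A.~P.~W. S\o rensen, \emph{The complete classification of unital graph $C^*$-algebras: geometric and strong}, Duke Math. J. \textbf{170} (2021).

\bibitem[Gab]{Gab} J.~Gabe, \emph{Classification of $\Ocal_\infty$-stable $C^*$-algebras}, Mem. Amer. Math. Soc. \textbf{293} (2024); arXiv:1910.06504.

\bibitem[Kir]{Kir} E.~Kirchberg, \emph{Das nicht-kommutative Michael-Auswahlprinzip und die Klassifikation nicht-einfacher Algebren}, in: $C^*$-algebras (M\"unster, 1999), Springer, 2000.

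\bibitem[Kis]{Kis} A.~Kishimoto, \emph{The Rohlin property for shifts on UHF algebras and automorphisms of Cuntz algebras}, J. Funct. Anal. \textbf{140} (1996).

\bibitem[LP]{LP} H.~Lin and N.~C. Phillips, \emph{Approximate unitary equivalence of homomorphisms from $\Ocal_\infty$}, J. Reine Angew. Math. \textbf{464} (1995).

\bibitem[Phi]{Phi} N.~C. Phillips, \emph{A classification theorem for nuclear purely infinite simple $C^*$-algebras}, Doc. Math. \textbf{5} (2000).

\bibitem[Res]{Res} G.~Restorff, \emph{Classification of Cuntz-Krieger algebras up to stable isomorphism}, J. Reine Angew. Math. \textbf{598} (2006).

\bibitem[R\o1]{Ror93} M.~R\o rdam, \emph{Classification of inductive limits of Cuntz algebras}, J. Reine Angew. Math. \textbf{440} (1993).

\bibitem[R\o2]{Ror95} M.~R\o rdam, \emph{Classification of Cuntz-Krieger algebras}, K-Theory \textbf{9} (1995).

\bibitem[R\o3]{Ror02} M.~R\o rdam, \emph{Classification of nuclear, simple $C^*$-algebras}, Encyclopaedia Math. Sci. \textbf{126}, Springer, 2002.

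\end{thebibliography}

\end{document}
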